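\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fut}{\mathfrak{ut}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
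\newcommand{\cay}{\operatorname{cay}}
\newcommand{\crs}{\operatorname{crs}}
\newcommand{\nst}{\operatorname{nst}}
\newcommand{\dur}{\operatorname{dur}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\title{Supercharacter formulas for classical unipotent radicals\\ and an obstruction in exceptional types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thiem showed that the parabolic supercharacters of normal pattern groups of type $A$ factor over the cells of a Ferrers shape. We extend this factorization to the normal pattern subgroups of all unipotent radicals in the finite orthogonal, symplectic and unitary groups, in every characteristic. In characteristic two the supercharacter theories are constructed here, by means of a non-equivariant Cayley transform. We also prove that no such theory exists for $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$: for these groups over $\FF_p$, a supercharacter theory refining the type $A$ superclasses of the smallest module counts points on elliptic curves, and so has at least $\lfloor 2\sqrt p/3\rfloor$ superclasses.
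\end{abstract}

\section{Introduction}

The supercharacters of the unitriangular group, found by Andr\'e \cite{An} and Yan \cite{Ya} and axiomatized by Diaconis--Isaacs \cite{DI}, replace an intractable character table by one with a closed formula. Thiem \cite{Th} carried this over to the unipotent radical of any parabolic subgroup $P$ of $\GL_N(\FF_q)$, and to its pattern subgroups that are normal in $P$. His supercharacters are indexed by the lattice points of a polytope that does not depend on $q$. His main theorem writes each value as a power of $q$ times a product of $q$-Krawtchouk polynomials, one for each cell of a Ferrers shape. This paper asks which other Lie types admit such a theorem.

In odd characteristic, several ingredients are available. Andr\'e--Neto \cite{AN} constructed and evaluated supercharacters of the Sylow subgroups of types $B$, $C$ and $D$. Andrews \cite{Aw} and Andr\'e--Freitas--Neto \cite{AFN} extended the construction to groups defined by involutions, which include unipotent radicals, and Andrews computed the table for the unitary Sylow subgroups. Panov \cite{Pa} classified the orbits that play the role of Thiem's for radicals of types $B$, $C$ and $D$, with supercharacter values expressed as sums over orbits. For radicals of maximal parabolic subgroups, Hao--Yang \cite{HY} recently determined even the irreducible characters. All of these papers take $q$ odd, and none gives a closed formula for a general parabolic subgroup.

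Our main result, Theorem \ref{Formula}, is such a formula. It covers every parabolic subgroup of every finite orthogonal, symplectic or unitary group, every normal pattern subgroup of its radical, and every $q$. The off-diagonal cells of a symmetric Ferrers shape contribute the same factors as in type $A$. The diagonal cells contribute eigenvalues of the schemes of alternating, symmetric or Hermitian forms, and they interact through Gauss sums. Thiem's formula is the case where the Durfee square of the shape is unoccupied. Our proof removes one cell at a time and does not use the formula for the Sylow subgroup.

To include even $q$ we have to construct the theories anew, since the usual Cayley transform is unavailable. We use a substitute that does not commute with conjugation, but that does match quotients in the group with differences in the Lie algebra, up to the relevant orbits. This turns out to be enough. Symplectic groups in characteristic two are treated through their isomorphism with odd orthogonal groups.

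One would like the same theorem in all Lie types, and Sun \cite{Su} has constructed a supercharacter theory in type $G_2$. However, Theorem \ref{Obstruction} and Corollary \ref{Dichotomy} show that the natural extension is false for each of the five exceptional Chevalley groups. The superclasses inherited from type $A$ cannot even be refined to a supercharacter theory whose size is bounded independently of the field.

Section \ref{Prelim} fixes notation for forms and rook matrices. Section \ref{Groups} introduces the groups and their polytopes, and Section \ref{Theories} builds and indexes the supercharacter theories. Section \ref{Formulas} proves the formula, and Section \ref{Exceptional} treats the exceptional types.

\section{Preliminaries}\label{Prelim}

Fix a nontrivial character $\vartheta$ of $\FF_q^+$. For odd $q$, let $\eta$ be the quadratic character of $\FF_q$, with $\eta(0)=0$.

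\subsection{Three types of forms}

We treat the following three cases together.
\[
\begin{array}{c|c|c|r|r|l}
\text{type} & \KK & \bar t & \eps & \delta & \cH_n\\ \hline
\tO & \FF_q & t & -1 & -1 & \text{alternating $n\times n$ matrices}\\
\tS & \FF_q,\ q\text{ odd} & t & 1 & 1 & \text{symmetric $n\times n$ matrices}\\
\tU & \FF_{q^2} & t^q & 1 & 0 & \text{Hermitian $n\times n$ matrices}
\end{array}
\]
Put $Q=|\KK|$ and $m^*=\bar m^{T}$, and let $\Tr:\KK\to\FF_q$ be the field trace. In each case
\[
\cH_n=\{m+\eps m^*\mid m\in M_n(\KK)\},\qquad |\cH_n|=Q^{n(n+\delta)/2}.
\]
The rule
\begin{equation}\label{Pairing}
\langle m+\eps m^*,y\rangle=\Tr\tr(m^*y)
\end{equation}
defines a nondegenerate symmetric $\FF_q$-bilinear form on $\cH_n$. Explicitly, $\langle x,y\rangle$ is $\sum_{s<t}x_{st}y_{st}$, $\frac12\tr(xy)$ or $\tr(xy)$ in type $\tO$, $\tS$ or $\tU$. It satisfies $\langle gxg^*,y\rangle=\langle x,g^*yg\rangle$, also for rectangular $g$.

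In type $\tS$, the \emph{sign} of $x\in\cH_n$ is $\eta$ of the determinant of the form that $x$ induces modulo its radical; the zero matrix has sign $1$. In types $\tO$ and $\tU$ all signs are $1$. By the classification of forms over finite fields, two elements of $\cH_n$ are congruent if and only if they have the same rank and sign.

\subsection{Rook matrices}

A \emph{rook matrix} has at most one nonzero entry, or \emph{rook}, in each row and column. Let $\UT_N\subseteq\GL_N(\KK)$ be the upper unitriangular group, and write $x\sim x'$ if $x'=axb^*$ for some $a,b\in\UT_N$. The next lemma is standard (compare \cite{Sz}); we include the proof because we need it for all $q$.

\begin{lemma}\label{Rook} Let $x,x'\in\cH_N$.
\begin{enumerate}
\item[(a)] There are $g,h\in\UT_N$ such that $gxg^*$ and $h^*xh$ are rook matrices.
\item[(b)] If $x\sim x'$, then $x'=gxg^*$ for some $g\in\UT_N$.
\end{enumerate}
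\end{lemma}

\begin{proof}
(a) We may add multiples of a row to earlier rows, provided we perform the conjugate column operations. If the last column is zero, use induction on $N$. Otherwise let $x_{sN}$ be its lowest nonzero entry, and use row $s$ to clear the rest of column $N$. If $s<N$, then use row $N$ to clear the rest of column $s$; the entry $x_{ss}$ can be cleared because it has the form $m+\eps\bar m$. Delete the rows and columns $s$ and $N$ and use induction. This gives $g$, and reversing the order of the indices gives $h$.

(b) By (a) we may assume that $x$ and $x'=axb^*$ are rook matrices. The ranks of the southeast corner submatrices are invariant under $\sim$, so $x$ and $x'$ have their rooks in the same positions. Comparing $a^{-1}x'=xb^*$ at these positions gives $x'=x$.
\end{proof}

\subsection{Supercharacter theories}

A \emph{supercharacter theory} of a finite group is a partition into unions of conjugacy classes, the \emph{superclasses}, together with equally many nonzero characters, the \emph{supercharacters}. The supercharacters must be constant on superclasses, and each irreducible character must occur in exactly one of them. In any such theory $\{1\}$ is a superclass, and the space of functions constant on superclasses is closed under both pointwise product and convolution \cite[\S2]{DI}.

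\section{Classical analogues of normal pattern groups}\label{Groups}

We first define a family of groups directly from a Ferrers shape, and then show that it contains all normal pattern subgroups of classical unipotent radicals.

\subsection{Symmetric Ferrers shapes and $U_{(\beta,F,M)}$}

Let $\beta=(\beta_1,\ldots,\beta_\ell)$ be a sequence of nonnegative integers with sum $N$, and split the coordinates accordingly as $V=\KK^N=V_1\oplus\cdots\oplus V_\ell$. Write $x_{[ij]}$ for the block of a matrix $x$ in the \emph{cell} $(i,j)$. Let $P_\beta\subseteq \GL_N(\KK)$ be the block upper triangular group, and let $\UT_\beta=1+\fut_\beta$ be its unipotent radical.

A \emph{symmetric Ferrers shape} is a set $F\subseteq\{1,\ldots,\ell\}^2$ that is closed under transposition and under decreasing either coordinate. The space
\[
A_F=\{w\in M_N(\KK)\mid w_{[ij]}=0\text{ for }(i,j)\notin F\}
\]
satisfies $A_F^*=A_F=P_\beta A_FP_\beta^*$. Call $M\in M_N(\KK)$ \emph{admissible} if $A_FM$ and $A_FM^*$ lie in $\fut_\beta$. Fix such an $M$ and put $J=M-\eps M^*$. Then
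\begin{equation}\label{Unipotent}
1+wM,\quad 1+wJ,\quad (1+Mw)^*,\quad (1+Jw)^*\ \in\ \UT_\beta\qquad\text{for all $w\in A_F$.}
\end{equation}
The product $wJw'$ makes $A_F$ a nilpotent algebra. Hence $A_F$ is a group under $w\circ w'=w+w'+wJw'$, and $w\mapsto 1+wJ$ is a homomorphism to $\UT_\beta$. Put $h(w)=w+w^*M^*w$, and define
\[
U_{(\beta,F,M)}=\{w\in A_F\mid h(w)\in\cH_N\},\qquad \fu=A_F\cap\cH_N,
\]
\[
\cay(w)=(1+wM)^{-1}w=w(1+Mw)^{-1}.
\]
Describing an isometry $1+wJ$ by the tensor $w$ is a form of Wall's parametrization \cite{Wa}.

\begin{proposition}\label{Cayley}
The set $U_{(\beta,F,M)}$ is a subgroup of $(A_F,\circ)$, and $\cay$ maps it bijectively onto $\fu$.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality modulo $\cH_N$, so that $m\equiv-\eps m^*$ for all $m$. With $g=1+Jw'$ we have $w\circ w'=w'+wg$, and
\begin{align*}
h(w\circ w')&=h(w')+wg+w'^*M^*wg+g^*w^*M^*w'+g^*w^*M^*wg\\
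&\equiv h(w')+(1+w'^*J^*)wg+g^*w^*M^*wg=h(w')+g^*h(w)g.
\end{align*}
So the finite set $U_{(\beta,F,M)}$ is closed under $\circ$. By (\ref{Unipotent}), $\cay$ is a permutation of $A_F$ with inverse $x\mapsto(1-xM)^{-1}x$. Finally, $(1+Mw)^*\cay(w)(1+Mw)=h(w)$, so $\cay(w)\in\cH_N$ exactly when $h(w)\in\cH_N$.
\end{proof}

\begin{remark}
For $u=1+wJ$, a similar computation gives $u^*Mu-M\equiv-\eps J^*h(w)J$. Thus, if $w\in U_{(\beta,F,M)}$, then $u$ preserves the quadratic form $v^*Mv$ in type $\tO$, and the alternating or skew-Hermitian form $J$ in type $\tS$ or $\tU$.
\end{remark}

\subsection{Normal pattern subgroups of unipotent radicals}\label{Classical}

Let $G$ be the group of $\FF_q$-points of a connected orthogonal, symplectic or unitary group. For even $q$ there is an isomorphism $\mathrm{SO}_{2n+1}(\FF_q)\cong\mathrm{Sp}_{2n}(\FF_q)$ that matches parabolic subgroups and root subgroups, and we use the orthogonal model. Then $G$ has type $\tO$, $\tS$ or $\tU$.

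The natural module is the sum of an anisotropic space $Z$ and hyperbolic planes $\langle e_a,e_{-a}\rangle$ for $1\le a\le n$. Give $Z$ the index $0$, omitted if $Z=0$, and order the indices as
\[
1,\ldots,n,0,-n,\ldots,-1.
\]
The form is given, as in the last remark, by a matrix $M$ whose nonzero entries are $M_{a,-a}=1$ for $1\le a\le n$, together with a block on $Z$. Let $\varpi_a$ be the weight of the split torus at index $a$, so $\varpi_{-a}=-\varpi_a$. The roots are the $\varpi_a+\varpi_b$ with $b\neq-a$, where also $b\ne a$ in type $\tO$. The corresponding root elements form the set
\[
X_{ab}=\{1+(1-xM)^{-1}xJ\mid x\in\cH_N\text{ supported at $(a,b)$ and $(b,a)$}\}.
\]
This is the usual root subgroup, except that in type $\tU$ the set $X_{a0}$ is a transversal to $X_{aa}$ in the root subgroup.

Up to conjugacy, and interchanging $\pm n$ in type $D_n$, a parabolic subgroup is $P=G\cap P_\beta$, where $\beta$ comes from a symmetric division of the indices into intervals. Let $[a]$ be the number of the block containing $a$. The roots of the radical of $P$ are the $\varpi_a+\varpi_b$ with $[a]<[-b]$. A \emph{normal pattern subgroup} of the radical is a normal subgroup of $P$ of the form $U_\Psi=\prod X_{ab}$, the product being over a set $\Psi$ of such roots.

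\begin{proposition}\label{AllPatterns}
For every normal pattern subgroup $U_\Psi$ there are a block decomposition $\beta$ with $P\subseteq P_\beta$ and a shape $F$ such that $M$ is admissible and $w\mapsto1+wJ$ is an isomorphism $U_{(\beta,F,M)}\to U_\Psi$.
\end{proposition}

\begin{proof}
We keep the blocks that define $P$, apart from two adjustments in types $B$ and $D$, and arrange that
\begin{equation}\label{Closed}
\varpi_a+\varpi_b\in\Psi,\quad [a']\le[a],\quad \varpi_{a'}+\varpi_b\text{ a root}\qquad\Longrightarrow\qquad\varpi_{a'}+\varpi_b\in\Psi.
\end{equation}

Suppose first that $J$ is invertible, and let $a'\ne a$. If $\varpi_{a'}-\varpi_a$ is a root, then $X_{a',-a}\subseteq P$, and its commutators with $X_{ab}$ have nontrivial components in $X_{a'b}$. This gives (\ref{Closed}). Otherwise the type is $\tO$ and $a'=-a$, and we go in two steps through an index $a''\neq\pm a$ with $[a']\le[a'']\le[a]$. Such an index exists unless $Z=0$, $a=\pm n$, and $\{n,-n\}$ is a union of blocks. In that case we may make $n$ and $-n$ singleton blocks, in either order, without changing $P$. The two sets $\{b\mid\varpi_{\pm n}+\varpi_b\in\Psi\}$ are initial segments, so one of the two orders satisfies (\ref{Closed}).

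Suppose now that $J$ is singular, so $G=\mathrm{SO}_{2n+1}(\FF_q)$ with $q$ even. The short root subgroups of the radical then commute. However, commutators of $X_{ab}$ with $X_{0,-a}$ still have components in both $X_{0b}$ and $X_{-a,b}$, and commutators of $X_{b0}$ with $X_{a',-b}$ have components in both $X_{a'0}$ and $X_{a'b}$. So (\ref{Closed}) can fail only for $a=0$ and $[a']>[b]$. Assume it fails, and let $k$ be the last block containing some $b$ with $\varpi_b\in\Psi$. Let $j$ be the maximum of $k$ and of the numbers $[a]$ for which $a\neq0$ and $\varpi_a+\varpi_b\in\Psi$ for some $b$ in block $k$. Then
\[
\varpi_{a'}+\varpi_b\in\Psi\qquad\text{for all distinct nonzero $a',b$ with $[a']\le j$ and $[b]\le k$,}
\]
so the failure forces $j<[0]$. Also, by the maximality of $j$, a long root of $\Psi$ with one index beyond block $j$ has its other index in the first $k$ blocks. Therefore (\ref{Closed}) holds once $0$ is moved into a block of its own directly after block $j$. Since $G$ fixes $Z$, we still have $P\subseteq P_\beta$.

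Let $F$ be the smallest symmetric Ferrers shape containing $([a],[b])$ for all $\varpi_a+\varpi_b\in\Psi$. Then $[a]<[-b]$ whenever $([a],[b])\in F$. (If $0$ was moved, this uses that it is paired in $\Psi$ only with the first $k$ blocks.) So $M$ is admissible. By (\ref{Closed}), the roots in the cells of $F$ are exactly those of $\Psi$. Hence the image of $U_{(\beta,F,M)}$ contains $U_\Psi$, and both groups have order $|\fu|$ by Proposition \ref{Cayley}.
\end{proof}

\subsection{Symmetric unipotent polytopes}

The \emph{symmetric unipotent polytope} of $(\beta,F)$ is
\[
\Big\{z\in\mathbb{R}_{\ge0}^F\ \Big|\ z_{ij}=z_{ji},\ \sum_j z_{ij}\le\beta_i\Big\}.
\]
Let $\cT_F^\beta$ be the set of its lattice points $\lambda$, with two provisos. In type $\tO$, each $\lambda_{ii}$ must be even. In type $\tS$, each nonzero $\lambda_{ii}$ carries a sign $\sigma_i(\lambda)=\pm1$. In all other cases we put $\sigma_i(\lambda)=1$, and we put $\lambda_{ij}=0$ outside $F$.

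\begin{examples}\hfill
\begin{enumerate}
\item[(E1)] The whole radical of $G\cap P_\beta$ corresponds to the staircase $F=\{(i,j)\mid i+j\le\ell\}$.
\item[(E2)] For a maximal parabolic subgroup we have $\beta=(a,b,a)$, and the polytope is the polygon $z_{11}+z_{12}\le a$, $z_{12}\le b$.
\item[(E3)] The matrix $M=0$ is admissible for every $F$, and it gives the additive group $\fu$.
\end{enumerate}
\end{examples}

\section{Parabolic supercharacter theories}\label{Theories}

In this section and the next, $U=U_{(\beta,F,M)}$.

\subsection{Construction of the theory}

By (\ref{Pairing}), the dual space $\fu^\vee$ is the quotient of $\cH_N$ by the matrices that vanish on the cells of $F$. We think of $y\in\fu^\vee$ as a form $y(v,v')=v^*yv'$ that is defined on $V_i\times V_j$ only for $(i,j)\in F$. The group $P_\beta$ acts on $\fu$ by $x\mapsto gxg^*$, and dually on $\fu^\vee$ by $y\mapsto g^*yg$.
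\begin{description}
\item[$P_\beta$-superclasses of $U$.] The preimages under $\cay$ of the orbits on $\fu$.
\item[$P_\beta$-supercharacters of $U$.] The functions $\chi^{\cO}(w)=\sum_{y\in\cO}\vartheta\langle\cay(w),y\rangle$, where $\cO$ is an orbit on $\fu^\vee$.
\end{description}

The following lemma takes the place of equivariance of $\cay$.

\begin{lemma}\label{Isometry}
Let $w,w',z\in U$ with $w=z\circ w'$ or $w=w'\circ z$. Then $\cay(z)$ and $\cay(w)-\cay(w')$ lie in the same $P_\beta$-orbit.
\end{lemma}

\begin{proof}
The two expressions for $\cay$ give
\[
\cay(w)-\cay(w')=(1+wM)^{-1}(w-w')(1+Mw')^{-1},
\]
and $w-w'$ equals $z(1+Jw')$ or $(1+w'J)z$. By (\ref{Unipotent}),
\[
\cay(w)-\cay(w')\sim w-w'\sim z\sim\cay(z).
\]
Both ends lie in $\cH_N$, and $\UT_N\subseteq P_\beta$, so Lemma \ref{Rook}(b) applies.
\end{proof}

\begin{proposition}\label{IsTheory}
The $P_\beta$-superclasses and $P_\beta$-supercharacters are a supercharacter theory of $U$. Each $\chi^\cO$ equals $\sum\psi(1)\psi$, summed over its irreducible constituents $\psi$.
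\end{proposition}

\begin{proof}
For a $P_\beta$-invariant function $f$ on $\fu$, put $\tilde f(w)=f(\cay(w))$. By Lemma \ref{Isometry},
\[
\tilde f(w\circ w'^{-1})=f(\cay(w)-\cay(w'))=\tilde f(w'^{-1}\circ w),
\]
with inverses taken in $U$. So $\tilde f$ is a class function, and $f\mapsto\tilde f$ turns convolution on $(\fu,+)$ into convolution on $U$. The functions $|\fu|^{-1}\sum_{y\in\cO}\vartheta\langle\,\cdot\,,y\rangle$ are nonzero orthogonal idempotents for convolution on $\fu$, and their sum is the identity. Hence the $\chi^\cO/|U|$ are nonzero orthogonal central idempotents for $U$ whose sum is the identity. They are therefore the sums of the primitive central idempotents $\psi(1)\psi/|U|$ over the parts of a partition of the irreducible characters. Finally, a finite linear group has equally many orbits on a finite vector space and on its dual \cite[Lemma 4.1]{DI}.
\end{proof}

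\begin{remark}
This argument uses the correspondence between supercharacter theories and central Schur rings \cite{He}. When $q$ is odd and $M=J/2$, the map $\cay$ is the usual Cayley transform, which is the one used in \cite{Aw,Pa}.
\end{remark}

\subsection{Indexing by lattice points}

The \emph{label} of a rook matrix $x\in\fu$ is the element $\lambda\in\cT_F^\beta$ such that $\lambda_{ij}=\rank x_{[ij]}$ and $\sigma_i(\lambda)$ is the sign of $x_{[ii]}$. For radicals of types $B$, $C$, $D$ and odd $q$, the next result is due to Panov \cite{Pa}; see also \cite{Sz}.

\begin{theorem}\label{Indexing}
Every $P_\beta$-orbit on $\fu$ or on $\fu^\vee$ is represented by a rook matrix in $\fu$, and two rook matrices represent the same orbit if and only if they have the same label. Thus $\cT_F^\beta$ indexes both the superclasses and the supercharacters.
\end{theorem}

\begin{proof}
Rook representatives exist by Lemma \ref{Rook}(a); for $\fu^\vee$ we discard the rooks outside $F$. The inequalities defining the polytope say exactly that there is room for a rook matrix with a given label.

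A rook matrix splits each $V_i$ according to the cells in which the rows have their rooks. Applying the classification of forms to the pieces shows that rook matrices with the same label are congruent by a block diagonal matrix.

Conversely, let $y\in\fu^\vee$ and $(i,j)\in F$. The rank of the northwest corner $(y_{[hk]})_{h\le i,k\le j}$ is constant on the orbit of $y$, and so is its sign when $i=j$. For a rook matrix with label $\lambda$, this rank and (in type $\tS$) this sign are
\[
\sum_{h\le i,\,k\le j}\lambda_{hk}\qquad\text{and}\qquad\prod_{h\le i}\sigma_h(\lambda)\prod_{h<k\le i}\eta(-1)^{\lambda_{hk}},
\]
and these numbers determine $\lambda$. For $\fu$, use southeast corners.
\end{proof}

Write $\cO_\lambda\subseteq\fu^\vee$ for the orbit with label $\lambda$, write $\chi^\lambda_\beta$ for its supercharacter, and let $u_\mu$ be an element of the superclass with label $\mu$.

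\begin{remark}
In the setting of Section \ref{Classical} with $J$ invertible, we have $P_\beta^*J=JP_\beta$. Since $w\sim\cay(w)$, the numbers $\mu_{ij}$ record exactly the double coset $P_\beta(u-1)P_\beta$ of $u=1+wJ$. So our superclasses are the nonempty intersections of $U_\Psi$ with Thiem's superclasses of $\UT_\beta$, split further by signs in type $\tS$.
\end{remark}

\section{Supercharacter formulas}\label{Formulas}

We introduce the statistics and the one-cell factors that make up the formula, and then prove it.

\subsection{Statistics}

In the following sums, cells range over both sides of the diagonal. For $\lambda,\mu\in\cT_F^\beta$, let
\begin{align*}
\dim_\beta(\lambda)&=\sum_{j<l,\ (i,l)\in F}\lambda_{ij}\beta_l, &
\crs(\lambda)&=\sum_{i<k,\ j<l,\ (k,l)\in F}\lambda_{il}\lambda_{kj},\\
\nst^\lambda_\mu&=\sum_{i<k,\ j<l}\lambda_{ij}\mu_{kl}, &
\dur(\lambda)&=\sum_{i<j,\ (j,j)\in F}\lambda_{ij}.
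\end{align*}
The first three are analogues of the dimensions, crossings and nestings of \cite{Th}. The last counts the rooks in the cells of the Durfee square of $F$ that lie above the diagonal. Put
\[
E_\beta(\lambda)=\dim_\beta(\lambda)-\tfrac12\crs(\lambda)+\tfrac\delta2\dur(\lambda),
\qquad
n_{ij}=\beta_i-\sum_{k<j}\lambda_{ik}-\sum_{k>j}\mu_{ik}.
\]
Let $\gamma=1$ in type $\tO$, $\gamma=q^{-1/2}\sum_{t\in\FF_q}\vartheta(t^2/2)$ in type $\tS$, and $\gamma=-1$ in type $\tU$. Define the fourth root of unity
\[
\omega^\lambda_\mu=\prod_{i<k}\gamma^{\lambda_{ii}\mu_{kk}}\,\sigma_i(\lambda)^{\mu_{kk}}\,\sigma_k(\mu)^{\lambda_{ii}}.
\]

\subsection{The building blocks: single cells}

For an $m\times n$ matrix $x$ of rank $s$, and for $x'\in\cH_n$ of rank $s$ and sign $\tau$, let
\[
K^r_{m,n}(s)=\sum_{\substack{z\in M_{m\times n}(\KK)\\ \text{of rank }r}}\vartheta(\Tr\tr(z^*x)),
\qquad
H^{r,\sigma}_n(s,\tau)=\sum_{\substack{z\in\cH_n\\ \text{of rank $r$, sign $\sigma$}}}\vartheta\langle x',z\rangle .
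\]
We take these to be $0$ if $r$ or $s$ exceeds one of the sizes, and we omit the signs in types $\tO$ and $\tU$. These are the eigenvalues of the classical forms schemes, and they are known. With
\[
\mathsf P_r(s;m,b,c)=\sum_{k=0}^r(-1)^{r-k}b^{\binom{r-k}2}\gbin{m-k}{m-r}{b}\gbin{m-s}{k}{b}c^k,
\]
we have, by \cite{De}, \cite{DG} and \cite{S2} respectively,
\begin{align*}
K^r_{m,n}(s)=K^r_{n,m}(s)&=\mathsf P_r(s;m,Q,Q^n) &&\text{for $m\le n$},\\
H^{2r}_n(2s)&=\mathsf P_r(s;\lfloor n/2\rfloor,q^2,q^{2\lceil n/2\rceil-1}) &&\text{in type $\tO$},\\
H^r_n(s)&=\mathsf P_r(s;n,-q,-(-q)^n) &&\text{in type $\tU$}.
\end{align*}
Closed forms in type $\tS$ are given in \cite{S1} (see also \cite{Ka}), and (\ref{SymRec}) below is a recursion for them. Our proofs use only the definitions of $K$ and $H$.

\subsection{The general formula}

\begin{theorem}\label{Formula}
For $\lambda,\mu\in\cT_F^\beta$,
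\[
\chi^\lambda_\beta(u_\mu)=\omega^\lambda_\mu\,Q^{E_\beta(\lambda)-\frac12\nst^\lambda_\mu}
\prod_{\substack{i<j\\ \lambda_{ij}\ne0}}K^{\lambda_{ij}}_{n_{ij},n_{ji}}(\mu_{ij})
\prod_{\substack{i\\ \lambda_{ii}\neq0}}H^{\lambda_{ii},\sigma_i(\lambda)}_{n_{ii}}\big(\mu_{ii},\sigma_i(\mu)\big).
\]
By Proposition \ref{AllPatterns}, this applies to every normal pattern subgroup of every unipotent radical in a finite orthogonal, symplectic or unitary group.
\end{theorem}

\begin{proof}
Let $x$ be a rook matrix with label $\mu$. In types $\tS$ and $\tU$, choose it so that the blocks $x_{[kk]}$ are diagonal matrices. The left side is
\[
S_\beta(\lambda,\mu)=\sum_{y\in\cO_\lambda}\vartheta\langle x,y\rangle,
\]
which does not involve $M$. We use induction on the number of cells where $\lambda$ or $\mu$ is nonzero, for all $\beta$ at once. If there are none, both sides are $1$.

Let $(i,j)$ be the lexicographically first such cell, so $i\le j$, and let $r=\lambda_{ij}$. Obtain $\lambda'$ and $\mu'$ by erasing the entries and signs in the cells $(i,j)$ and $(j,i)$. Let $\beta'_k=\beta_k-r$ for $k\in\{i,j\}$, and $\beta'_k=\beta_k$ otherwise. Put
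\[
d_1=\sum_{l>j,\ (i,l)\in F}\beta_l,\qquad d_2=\sum_{k>i,\ (k,j)\in F}\beta_k,\qquad\nu=\sum_{k>i,\ l>j}\mu_{kl}.
\]
By the corner ranks in the proof of Theorem \ref{Indexing}, each $y\in\cO_\lambda$ vanishes on the cells before $(i,j)$. Moreover $z=y_{[ij]}$ has rank $r$, and it has sign $\sigma_i(\lambda)$ if $i=j$. For each such $z$, let $Y_z$ be the set of all $y\in\fu^\vee$ that vanish before $(i,j)$ and have $y_{[ij]}=z$.

Call $z$ \emph{compatible} if it is zero in every row where $x$ has a rook in a cell $(i,l)$ with $l>j$, and in every column where $x$ has a rook in a cell $(k,j)$ with $k>i$. There remain $n_{ij}$ rows and $n_{ji}$ columns, and they contain the rooks of $x_{[ij]}$. If a compatible $z$ exists, then $r\le\min(n_{ij},n_{ji})$, and so $\mu'\in\cT_F^{\beta'}$. We will see that only compatible $z$ contribute. If there are none, then both sides of the theorem vanish.

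\medskip\noindent\textbf{Case 1: $i<j$.}
Write $z=a^*b$ with surjections $a:V_i\to\KK^r$ and $b:V_j\to\KK^r$. Let $R_i=\ker a$, $R_j=\ker b$, and $R_k=V_k$ otherwise. Choose complements $C_i$ and $C_j$ to $R_i$ and $R_j$, and let $\pi:V\to R=\bigoplus R_k$ be the projection along $C_i\oplus C_j$. Consider the triples $(\phi,\psi,y')$ such that
\begin{itemize}
\item $\phi:V\to\KK^r$ is linear, equals $a$ on $V_i$, is arbitrary on the $V_k$ with $k>i$ and $(k,j)\in F$, and is zero on the other $V_k$;
\item $\psi:V\to\KK^r$ is linear, equals $b$ on $V_j$, is arbitrary on the $V_l$ with $l>j$ and $(i,l)\in F$, and is zero on the other $V_l$;
\item $y'$ is a form on $R$, defined on the cells of $F$, that vanishes up to and including $(i,j)$.
\end{itemize}
Each triple gives an element
\begin{equation}\label{Peel}
y=\phi^*\psi+\eps\psi^*\phi+\pi^*y'\pi\ \in Y_z.
\end{equation}
Let $\iota=1$ if $(j,j)\in F$, and $\iota=0$ otherwise. We claim that each $y\in Y_z$ comes from exactly $Q^{\iota r(r-\delta)/2}$ triples.

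For $v\in C_i$, equation (\ref{Peel}) reads $y(v,v')=a(v)^*\psi(v')$, and this determines $\psi$. For $v'\in C_j$ and $v\in V_k$ with $(k,j)\in F$, it reads
\[
y(v,v')=\phi(v)^*b(v')+\eps\psi(v)^*\phi(v'),
\]
which holds automatically if $k\le i$. If $\iota=0$, then $k<j$ and $\psi(v)=0$, so the equation determines $\phi$. If $\iota=1$, first take $v\in C_j$ and identify $C_j$ with $\KK^r$ by $b$. The equation then prescribes $m+\eps m^*$ for $m=(\phi|_{C_j})^*$, and it has $Q^{r^2}/|\cH_r|=Q^{r(r-\delta)/2}$ solutions. For each solution, taking $v\in R_k$ determines the rest of $\phi$. Now $y-\phi^*\psi-\eps\psi^*\phi$ vanishes whenever one argument lies in $C_i$ or $C_j$, so it equals $\pi^*y'\pi$ for a unique $y'$. This proves the claim.

The map $(\phi,\psi,\pi):V\to\KK^r\oplus\KK^r\oplus R$ is block upper triangular with invertible diagonal blocks, if we place the two copies of $\KK^r$ in blocks $i$ and $j$. By (\ref{Peel}), $y$ is the pullback along this map of the direct sum of a hyperbolic form and $y'$. Hence $y\in\cO_\lambda$ if and only if $y'\in\cO_{\lambda'}$.

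By (\ref{Pairing}), if $e_1,\ldots,e_N$ is the standard basis, then
\begin{equation}\label{Split}
\langle x,y\rangle=\sum_{s,t}\Tr\big(x_{st}\,\psi(e_t)^*\phi(e_s)\big)+\langle\pi x\pi^*,y'\rangle .
\end{equation}
We apply $\vartheta$ and average over the $Q^{r(d_1+d_2)}$ pairs $(\phi,\psi)$. Since $x$ is a rook matrix, each vector $\phi(e_s)$ or $\psi(e_t)$ occurs in at most one term. So the average is a product over the rooks. A rook $x_{st}$ in a cell $(k,l)$ has $k\geq i$, and its factor is
\[
\begin{array}{ll}
1 & \text{if $l<j$,}\\
\vartheta(\Tr(x_{st}\overline{z_{st}})) & \text{if $k=i$ and $l=j$,}\\
\text{$1$ or $0$, according as $a(e_s)=0$ or not,} & \text{if $k=i$ and $l>j$,}\\
\text{$1$ or $0$, according as $b(e_t)=0$ or not,} & \text{if $k>i$ and $l=j$,}\\
Q^{-r} & \text{if $k>i$ and $l>j$.}
\end{array}
\]
The last three lines use that $F$ is a Ferrers shape: it contains $(i,l)$ and $(k,j)$, so the vectors being averaged are unconstrained.

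Thus only compatible $z$ contribute. For such a $z$, write $x=x_0+x'$, where $x_0$ is the part in the cells $(i,j)$ and $(j,i)$. All basis vectors involved in $x'$ lie in $R$, so $\pi x'\pi^*$ has label $\mu'$. Also $\langle\pi x_0\pi^*,y'\rangle=0$. The sum over $y'\in\cO_{\lambda'}$ is therefore $S_{\beta'}(\lambda',\mu')$. Summing over compatible $z$ gives
\begin{equation}\label{RecOff}
S_\beta(\lambda,\mu)=Q^{r(d_1+d_2-\nu)-\iota r(r-\delta)/2}\,K^r_{n_{ij},n_{ji}}(\mu_{ij})\,S_{\beta'}(\lambda',\mu').
\end{equation}

\medskip\noindent\textbf{Case 2: $i=j$.}
Write $z=a^*Da$, with $a:V_i\to\KK^r$ surjective and $D\in\cH_r$ invertible of sign $\sigma_i(\lambda)$. Let $R_i=\ker a$, and define $C_i$, $R$ and $\pi$ as before. Let $\phi:V\to\KK^r$ equal $a$ on $V_i$, be arbitrary on the $V_l$ with $l>i$ and $(i,l)\in F$, and be zero on the other $V_l$. With $y'$ as before,
\[
(\phi,y')\mapsto y=\phi^*D\phi+\pi^*y'\pi
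\]
is a bijection onto $Y_z$, because the values $y(v,v')=a(v)^*D\phi(v')$ for $v\in C_i$ determine $\phi$. As in Case 1, $y\in\cO_\lambda$ if and only if $y'\in\cO_{\lambda'}$. Moreover
\[
\langle x,y\rangle=\langle\phi x\phi^*,D\rangle+\langle\pi x\pi^*,y'\rangle.
\]

Average $\vartheta\langle\phi x\phi^*,D\rangle$ over the $Q^{rd_1}$ choices of $\phi$. The block $x_{[ii]}$ gives the constant factor $\vartheta\langle x_{[ii]},z\rangle$. Each other pair of rooks $x_{st},x_{ts}$ with $s<t$ gives the average of $\vartheta(\Tr(\overline{x_{st}}\,\phi(e_s)^*D\phi(e_t)))$. If $e_s\in V_i$, this is $1$ or $0$ according as $a(e_s)=0$ or not. Otherwise it is $Q^{-r}$.

Rooks $x_{ss}$ on the diagonal occur only in types $\tS$ and $\tU$, where we may take $D$ diagonal. For $c\in\FF_q^\times$ we have, in these two types respectively,
\[
\frac1q\sum_{v\in\FF_q}\vartheta(cv^2/2)=\eta(c)\gamma q^{-1/2},\qquad\frac1{q^2}\sum_{v\in\FF_{q^2}}\vartheta(cv\bar v)=-q^{-1}.
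\]
So such a rook outside the cell $(i,i)$ contributes $\gamma^r\sigma_i(\lambda)Q^{-r/2}$, multiplied by $\eta(x_{ss})^r$ in type $\tS$. Again only compatible $z$ survive, and we obtain
\begin{equation}\label{RecDiag}
S_\beta(\lambda,\mu)=\frac{\omega^\lambda_\mu}{\omega^{\lambda'}_{\mu'}}\,Q^{r(d_1-\nu/2)}\,H^{r,\sigma_i(\lambda)}_{n_{ii}}\big(\mu_{ii},\sigma_i(\mu)\big)\,S_{\beta'}(\lambda',\mu').
\end{equation}

\medskip\noindent\textbf{Comparison with the right side.}
It remains to check that the right side of the theorem satisfies (\ref{RecOff}) and (\ref{RecDiag}). If $r=0$, the factor $K$ or $H$ in these recursions is $1$. If $\lambda'_{kl}\neq0$, then $n_{kl}$ is the same for $(\beta,\lambda,\mu)$ as for $(\beta',\lambda',\mu')$. So the products match.

In Case 2, passing from the primed to the unprimed data increases $\dim$ by $rd_1$ and $\nst$ by $r\nu$, and it leaves $\crs$ and $\dur$ unchanged. This agrees with (\ref{RecDiag}).

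In Case 1, let $t$ be the sum of the $\lambda'_{hk}$ with $k<j$ and $(h,j)\in F$; the nonzero terms have $h>i$. Then $\omega^\lambda_\mu=\omega^{\lambda'}_{\mu'}$, and
\begin{align*}
\dim_\beta(\lambda)-\dim_{\beta'}(\lambda')&=r(d_1+d_2)+rt, & \crs(\lambda)-\crs(\lambda')&=2rt+\iota r^2,\\
\nst^\lambda_\mu-\nst^{\lambda'}_{\mu'}&=2r\nu, & \dur(\lambda)-\dur(\lambda')&=\iota r.
\end{align*}
Here $rt$ comes from the change in $\beta_j$, and $\iota r^2$ from the crossing of $(i,j)$ with $(j,i)$. The exponent of $Q$ therefore increases by $r(d_1+d_2-\nu)-\iota r(r-\delta)/2$, in agreement with (\ref{RecOff}).
\end{proof}

\begin{examples}\hfill
\begin{enumerate}
\item[(E1)] In type $\tO$, suppose that $\lambda$ and $\mu$ vanish on the Durfee square of $F$. The part of $F$ to the right of the square can be any Ferrers shape, and $P_\beta$ acts on it by independent row and column operations. Here $\dur(\lambda)=0$, there are no factors $H$, and each crossing and nesting is counted twice. After reversing the order of the columns, Theorem \ref{Formula} becomes the main theorem of \cite{Th}.
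\item[(E2)] For the radical of a maximal parabolic subgroup, with $\beta=(a,b,a)$,
\[
\chi^\lambda_\beta(u_\mu)=Q^{b\lambda_{11}}\,H^{\lambda_{11},\sigma_1(\lambda)}_{a-\mu_{12}}\big(\mu_{11},\sigma_1(\mu)\big)\,K^{\lambda_{12}}_{a-\lambda_{11},\,b}(\mu_{12}).
\]
\item[(E3)] In type $\tS$, take $\beta=(n-1,1)$, $F=\{1,2\}^2$, $M=0$, and $\mu_{22}=1$ with sign $\tau'$. The supercharacters with $\lambda_{12}\ne0$ vanish at $u_\mu$. Summing the others of total rank $r\geq 1$ and sign $\sigma$ gives, with $g=\tau'\gamma\sqrt q$,
\begin{equation}\label{SymRec}
H_n^{r,\sigma}(s+1,\tau\tau')=\sigma g^rH^{r,\sigma}_{n-1}(s,\tau)+\frac{g^{r-1}}2\sum_{\sigma'=\pm1}(\sigma g-\sigma')H^{r-1,\sigma'}_{n-1}(s,\tau).
\end{equation}
\end{enumerate}
\end{examples}

Taking $\mu=0$ and using Proposition \ref{IsTheory} gives the degrees and norms.

\begin{corollary}
Let $m_{ij}=\beta_i-\sum_{k<j}\lambda_{ik}$, and let $h_{r,\sigma}$ be the number of invertible matrices of sign $\sigma$ in $\cH_r$. Then $\chi^\lambda_\beta(1)$ and the inner product of $\chi^\lambda_\beta$ with itself are both equal to
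\[
Q^{E_\beta(\lambda)}\prod_{(i,j)\in F}\gbin{m_{ij}}{\lambda_{ij}}{Q}\ \prod_{i<j}|\GL_{\lambda_{ij}}(\KK)|\ \prod_i h_{\lambda_{ii},\sigma_i(\lambda)}.
\]
\end{corollary}

\section{Exceptional types}\label{Exceptional}

Let $p\ge7$ be prime and take $q=p$. Let $U$ now be the Sylow $p$-subgroup of a Chevalley group over $\FF_p$ generated by the positive root subgroups. For a positive root $\alpha$, let $C_\alpha$ be the set of $U$-conjugates of the elements $x_\alpha(c)$ with $c\neq0$.

We use two facts about elliptic curves over $\FF_p$. First, every integer $n$ with $|n-p-1|<2\sqrt p$ is the number of points of such a curve \cite{Deu}. Second, a curve with a rational point of order $3$ has an equation $y^2+a_1xy+a_3y=x^3$ with $a_3\ne0$ \cite[Chapter 4]{Hu}.

\begin{theorem}\label{Obstruction}
In types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, consider a supercharacter theory of $U$ in which $C_\alpha$ is a union of superclasses for every long positive root $\alpha$. Then there are at least $\lfloor2\sqrt p/3\rfloor$ superclasses.
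\end{theorem}

\begin{proof}
Call a union of superclasses \emph{visible}. By closure under convolution, products of visible sets are visible, and hence so are the subgroups they generate. The structure constants are nonzero modulo $p$, so the commutator formula and induction on height show that $C_\alpha$ generates the product $U_{\ge\alpha}$ of the root subgroups for the roots $\ge\alpha$. Thus $U_{\geq\alpha}$ is visible when $\alpha$ is long.

Number the simple roots as in Bourbaki. Let $\alpha_*=\alpha_2$ in types $G_2$ and $F_4$, and $\alpha_*=\alpha_4$ in type $E_n$; this root is long. Let $U_1=U_{\ge\alpha_*}$. Let $U_2\subseteq U_1$ correspond to the roots that have $\alpha_*$-coefficient at least $2$ or that involve $\alpha_7$. The minimal such roots are long: they are $3\alpha_1+2\alpha_2$ in $G_2$ and $\alpha_1+2\alpha_2+2\alpha_3$ in $F_4$. So $U_1$ and $U_2$ are visible. The quotient $W=U_1/U_2$ is the familiar internal module \cite{ABS}
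\[
S^3\FF_p^2\quad(G_2),\qquad\FF_p^2\otimes S^2\FF_p^3\quad(F_4),\qquad\FF_p^2\otimes\FF_p^3\otimes\FF_p^3\quad(E_n),
\]
on which $U$ acts through the unitriangular groups of the factors $\FF_p^2$ and $\FF_p^3$.

Let $\cF$ be the space of functions on $W$ whose inflation to $U_1$, extended by zero, is constant on superclasses. It contains the indicator function of the image of any visible subset of $U_1$. It is a unital algebra under both pointwise product and convolution, and therefore so is its Fourier transform $\widehat\cF$. An element of a $d$-dimensional unital algebra of functions takes at most $d$ values. So it suffices to find an element of $\widehat\cF$ with at least $\lfloor2\sqrt p/3\rfloor$ values.

\medskip\noindent\textbf{Types $G_2$ and $F_4$.}
In suitable coordinates, the image of $C_{\alpha_*}$ in $W$ is
\[
X=\{c(1,s,s^2,s^3)\}\quad(G_2),\qquad X=\{c(vv^T,r\,vv^T)\mid v=(1,s,t)^T\}\quad(F_4),
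\]
where $c\in\FF_p^\times$ and $r,s,t\in\FF_p$. In type $G_2$ put $v=(1,s)^T$. Dividing by the image of $U_{\ge3\alpha_1+\alpha_2}$ in $G_2$, or of $U_{\ge\alpha_1+\alpha_2}$ in $F_4$, gives a map $\rho$ from $W$ onto the space $\Sym_d$ of symmetric matrices, with $d=2$ or $3$. It sends the displayed point to $cvv^T$. Its kernel comes from a visible subgroup, so $\cF_0=\{f\mid f\circ\rho\in\cF\}$ has the properties listed above for $\cF$.

Let $Y\subseteq\Sym_d$ be the set of matrices of rank one. Let $\xi(m)$ be the sign of $m$ if $m$ has rank two, and $0$ otherwise. If $m$ is an invertible $2\times2$ symmetric matrix, then $m-cww^T$ is singular exactly when $c\,w^Tm^{-1}w=1$. So the ordered decompositions of $m$ into two elements of $Y$ correspond to the lines that are anisotropic for $m^{-1}$. It follows that
\[
(1_Y*1_Y)(m)=p^d-1,\quad p-2,\quad p-\eta(-1)\xi(m),\quad0\qquad\text{for }\rank m=0,1,2,3.
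\]

We claim that $1_Y\in\cF_0$. In type $F_4$, the set $Y$ is the union of the images of $C_\alpha$ for the long roots $\alpha_2$, $\alpha_2+2\alpha_3$ and $\alpha_2+2\alpha_3+2\alpha_4$. In type $G_2$, the set $Y\setminus\rho(X)$ consists of the nonzero points of one line. This line occurs in at most two of the ordered decompositions of a matrix of rank two. So $Y\setminus\rho(X)$ is the complement of $\rho(X)+\rho(X)$, and the claim follows.

Since $\xi$ is constant on the level sets of $1_Y*1_Y$, we get $\xi\in\cF_0$. Hence
\[
\Theta=(\xi\circ\rho)\cdot(1_X*1_X)\in\cF.
\]
Let $f(s)=s^3+As+B$. Let $g$ be the linear functional on $W$ whose value at the displayed point of $X$ is $cf(s)$ in type $G_2$, and $c\,(st+As+B+r(t-s^2))$ in type $F_4$. We have $\xi(cvv^T+c'v'v'^T)=\eta(cc')$ if $v\ne v'$, and $0$ if $v=v'$. Evaluating the Gauss sums over $c$ and $c'$ gives
\[
\widehat\Theta(g)=\eta(-1)\,p\sum_{v\ne v'}\tau(v)\tau(v'),
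\]
where $\tau(v)=\eta(f(s))$ in type $G_2$, and $\tau(v)=\sum_r\eta(st+As+B+r(t-s^2))$ in type $F_4$. The last sum is $p\,\eta(f(s))$ if $t=s^2$, and $0$ otherwise.

Suppose that the elliptic curve $y^2=f(s)$ has $p+1+a$ points, with $a$ odd. Then $f$ has no root in $\FF_p$, and $a=\sum_s\eta(f(s))$. So $\widehat\Theta(g)=\kappa(a^2-p)$, where $\kappa$ is $\eta(-1)p$ in type $G_2$ and $\eta(-1)p^3$ in type $F_4$. Every odd $a$ with $0<a<2\sqrt p$ occurs, so $\widehat\Theta$ takes at least $\lfloor\sqrt p\rfloor$ values.

\medskip\noindent\textbf{Types $E_6$, $E_7$ and $E_8$.}
Identify $W$ and its dual with pairs of $3\times3$ matrices. For the nine roots $\alpha$ of $W$ that do not involve $\alpha_2$, the images of the $C_\alpha$ have union
\[
X=\{(m,rm)\mid\rank m=1,\ r\in\FF_p\}.
\]
Writing $m=vv'^T$ and summing over $v$ first gives
\[
\widehat{1_X}(g_0,g_1)=p^3\,\nu(g_0,g_1)-p(p^2+p+1),
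\]
where $\nu(g_0,g_1)$ counts the pairs $(r,L)$ with $r\in\FF_p$ and $L$ a line in $\ker(g_0+rg_1)$. So $\nu\in\widehat\cF$.

The roots greater than $\alpha_4$ span a hyperplane of $W$ that is the image of a visible subgroup. Its annihilator is a line $\{(ze,0)\mid z\in\FF_p\}$ with $\rank e=1$, so the indicator function of this line lies in $\widehat\cF$. Convolving it with $\nu^2-\nu$ shows that $\widehat\cF$ contains
\[
\Theta(g_0,g_1)=\sum_{z\in\FF_p}(\nu^2-\nu)(g_0+ze,g_1).
\]

Let $E$ be an elliptic curve $y^2+a_1xy+a_3y=x^3$. The companion matrix of $T^3+a_1T^2+zT+a_3$ has the form $m_0+ze'$ with $\rank e'=1$, and each of its eigenspaces is a line. Choose $A,B\in\GL_3(\FF_p)$ with $Ae'B=e$. Then $\Theta(Am_0B,-AB)$ counts the triples $(r_1,r_2,r_3)\in\FF_p^3$ with
\[
r_1+r_2+r_3=-a_1,\qquad r_1r_2r_3=-a_3,\qquad r_1\ne r_2.
\]
The last condition excludes at most three triples. Without it, the triples correspond bijectively to the affine points of $E$ with $x\neq0$, by $(x,y)\mapsto(y/x,\,a_3/x,\,-x^2/y)$. There are $|E(\FF_p)|-3$ such points. Hence
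\[
|E(\FF_p)|-6\le\Theta(Am_0B,-AB)\le|E(\FF_p)|-3.
\]
Every multiple of $6$ within $2\sqrt p$ of $p+1$ is the order of such a curve, and different multiples give different values of $\Theta$. There are at least $\lfloor2\sqrt p/3\rfloor$ of them.
\end{proof}

For a Chevalley group, let $V$ be the natural module in the classical types, and the smallest nontrivial module in the exceptional types. Choose a basis of weight vectors in which $U$ is upper unitriangular, and let $B$ be the upper triangular subgroup of $\GL(V)$. The \emph{type $A$ partition} of $U$ is given by the double cosets $B(u-1)B$.

\begin{corollary}\label{Dichotomy}
Fix an irreducible root system. The type $A$ partition of $U$ can be refined to a supercharacter theory whose number of superclasses stays bounded as $p\to\infty$ if and only if the root system is classical.
\end{corollary}

\begin{proof}
In type $A$ the partition is itself such a theory \cite{Th}. In types $B$, $C$ and $D$, use Theorem \ref{Indexing} and the remark after it, with $\beta=(1^N)$.

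In types $G_2,F_4,E_6,E_7,E_8$, the minimum of $\rank(u-1)$ over nontrivial unipotent elements is $2,6,6,12,58$, and it is attained exactly by the long root elements \cite{La}. By the Bruhat decomposition, the long root elements of $U$ are the union of the $C_\alpha$ with $\alpha$ long and positive. The position $(s,t)$ of the lowest nonzero entry in the first nonzero column of $u-1$ depends only on $B(u-1)B$. For $u\in C_\alpha$, the weights of the basis vectors $s$ and $t$ differ by $\alpha$. So each such $C_\alpha$ is a union of parts of the type $A$ partition, and Theorem \ref{Obstruction} applies.
\end{proof}

\begin{remark}
Theorem \ref{Obstruction} does not exclude theories that merge long root elements with other elements. We have not considered the twisted exceptional groups.
\end{remark}

\begin{thebibliography}{AFN}

\bibitem[An]{An} C. Andr\'e, Basic characters of the unitriangular group, \emph{J. Algebra} \textbf{175} (1995), 287--319.

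\bibitem[AFN]{AFN} C. Andr\'e, P. Freitas and A. Neto, A supercharacter theory for involutive algebra groups, \emph{J. Algebra} \textbf{430} (2015), 159--190.

\bibitem[AN]{AN} C. Andr\'e and A. Neto, A supercharacter theory for the Sylow $p$-subgroups of the finite symplectic and orthogonal groups, \emph{J. Algebra} \textbf{322} (2009), 1273--1294.

\bibitem[Aw]{Aw} S. Andrews, Supercharacters of unipotent groups defined by involutions, \emph{J. Algebra} \textbf{425} (2015), 1--30.

\bibitem[ABS]{ABS} H. Azad, M. Barry and G. Seitz, On the structure of parabolic subgroups, \emph{Comm. Algebra} \textbf{18} (1990), 551--562.

\bibitem[De]{De} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} \textbf{25} (1978), 226--241.

\bibitem[DG]{DG} P. Delsarte and J.-M. Goethals, Alternating bilinear forms over $GF(q)$, \emph{J. Combin. Theory Ser. A} \textbf{19} (1975), 26--50.

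\bibitem[Deu]{Deu} M. Deuring, Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{14} (1941), 197--272.

\bibitem[DI]{DI} P. Diaconis and I. M. Isaacs, Supercharacters and superclasses for algebra groups, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2359--2392.

\bibitem[HY]{HY} Q. Hao and Y. Yang, Characters and polynomiality for maximal parabolic unipotent radicals in finite classical groups, arXiv:2610.29976.

\bibitem[He]{He} A. Hendrickson, Supercharacter theory constructions corresponding to Schur ring products, \emph{Comm. Algebra} \textbf{40} (2012), 4420--4438.

\bibitem[Hu]{Hu} D. Husem\"oller, \emph{Elliptic curves}, second edition, Springer, 2004.

\bibitem[Ka]{Ka} K. Kawamura, $q$-Hypergeometric polynomials and group-invariant Fourier transformations over a finite field, arXiv:2008.13408.

\bibitem[La]{La} R. Lawther, Jordan block sizes of unipotent elements in exceptional algebraic groups, \emph{Comm. Algebra} \textbf{23} (1995), 4125--4156; correction, \textbf{26} (1998).

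\bibitem[Pa]{Pa} A. N. Panov, Two supercharacter theories for the parabolic subgroups in orthogonal and symplectic groups, arXiv:2003.10800.

\bibitem[S1]{S1} K.-U. Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, \emph{J. Algebraic Combin.} \textbf{42} (2015), 635--670.

\bibitem[S2]{S2} K.-U. Schmidt, Hermitian rank distance codes, \emph{Des. Codes Cryptogr.} \textbf{86} (2018), 1469--1481.

\bibitem[Su]{Su} Y. Sun, Supercharacter theories for Sylow $p$-subgroups of Lie type $G_2$, arXiv:1808.03115.

\bibitem[Sz]{Sz} F. Szechtman, Equivalence and congruence of matrices under the action of standard parabolic subgroups, arXiv:1308.4624.

\bibitem[Th]{Th} N. Thiem, Supercharacter theories of type $A$ unipotent radicals and unipotent polytopes, \emph{Algebraic Combinatorics} \textbf{1} (2018), 23--45.

\bibitem[Wa]{Wa} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} \textbf{3} (1963), 1--62.

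\bibitem[Ya]{Ya} N. Yan, \emph{Representation theory of the finite unipotent linear groups}, Ph.D. thesis, University of Pennsylvania, 2001.

\end{thebibliography}

\end{document}
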